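\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\lla}{\left\langle}
\newcommand{\rra}{\right\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\tn}{\textnormal}

\begin{document}

\title[Failure of operator Connes-amenability]{A short proof of the failure of operator Connes-amenability for certain Fourier-Stieltjes algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Runde, Spronk and Wiersma proved in 2025 that the Fourier-Stieltjes algebra $B(G)$ of a non-compact group with property (T) and finite almost periodic compactification is never operator Connes-amenable. We give a short proof by writing down a non-inner derivation: the difference between the identity map and translation by a Kazhdan projection. The proof needs no structure theory for $B(G)$, no isolation theorem for finite dimensional representations and no virtual diagonals. It also gives more, since the hypotheses need only hold for a closed subgroup of $G$. Their companion theorem, on discrete groups without the factorization property, follows from the same elementary lemma.
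\end{abstract}

\maketitle

\section{Introduction}

Amenability of a locally compact group $G$ can be read off from the derivations on several of its Banach algebras. Johnson proved in 1972 that it is equivalent to amenability of $L^1(G)$ \cite{J}. Ruan proved in 1995 that it is equivalent to operator amenability of the Fourier algebra $A(G)$ \cite{Ruan}, and Runde later proved that it is equivalent to Connes-amenability of the measure algebra $M(G)$ \cite{Run2}. Ruan's condition involves only completely bounded derivations, and Runde's only weak*-continuous ones.

Both restrictions make sense for Eymard's Fourier-Stieltjes algebra $B(G)$ \cite{Ey}. Imposing them together gives operator Connes-amenability, which Runde and Spronk introduced in \cite{RunS}. Here the pattern breaks: they found that $B(G)$ has this property not only when $G$ is amenable but also when $G$ is the free group $\F_2$. No group for which it fails was known until Runde, Spronk and Wiersma \cite{RSW} produced two classes of them:
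\begin{enumerate}
\item non-compact groups with property (T) and finite almost periodic compactification \cite[Theorem 3.2]{RSW};
\item discrete groups without the factorization property \cite[Theorem 4.2]{RSW}.
\end{enumerate}

Their proof for the first class is indirect. It passes to a minimally almost periodic subgroup $N$ of finite index and splits $B(N)$ into the constants and an ideal. This uses the decomposition theorem of \cite{RunS}, which is proved there from the structure of the weakly almost periodic compactification. The ideal is weak*-closed because the finite dimensional irreducible representations of a property (T) group are isolated in its dual. It has no identity, hence no virtual diagonal, and so it carries some non-inner derivation. The failure of operator Connes-amenability is then transferred from the ideal to $B(N)$, and from $B(N)$ to $B(G)$.

In Section \ref{sec:LC} we replace this chain by one formula. If $P_\pi$ is the projection onto the $N$-fixed vectors of a unitary representation $\pi$ of $G$, then
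$$\lla\pi(\cdot)\xi,\eta\rra\longmapsto\lla\pi(\cdot)(1-P_\pi)\xi,\eta\rra$$
is a non-inner derivation on $B(G)$. Its weak*-continuity comes from the definition of property (T) for $N$, and the derivation identity comes from the spectral theorem for compact operators. Since no function is ever restricted to $N$, this subgroup need not be open in $G$. We therefore obtain the conclusion for every group that has a closed subgroup in class (1), for instance $\tn{GL}(3,\R)$. Section \ref{sec:discrete} deduces the theorem on class (2), in its full generality, from the lemma used in Section \ref{sec:LC}. There the derivation is the one from the second proof in \cite{RSW}, which is already short, and we claim only the common treatment.

The ingredients have a history. Kazhdan projections are due to Akemann and Walter \cite{AW}; see also \cite{Val}, and \cite[Proposition 4.1]{HKL} for a formulation in terms of $B(G)$. The Hilbert-Schmidt argument that we use is classical (see \cite[Appendix A]{BHV}). For groups in class (1), the endomorphism $\beta$ of Section \ref{sec:LC} is the homomorphism of \cite[Theorem 2.3]{RunS}, so the underlying obstruction, an ideal without an identity, is the one found in \cite{RSW}. Viewing a difference of homomorphisms as a derivation is a standard device; compare the proofs of unitality in \cite[Proposition 4.1]{Run1} and \cite[Proposition 6.1]{Daws}. None of the results listed in this paragraph is assumed below.

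\section{Preliminaries}

\subsection{Operator Connes-amenability}

Let $A$ be a completely contractive dual Banach algebra. An \textit{operator $A$-bimodule} is an operator space $E$ on which $A$ acts from both sides by completely bounded bilinear maps. It is \textit{dual} if it is the dual of an operator $A$-bimodule, and it is then \textit{normal} if $a\mapsto a\cdot x$ and $a\mapsto x\cdot a$ are weak*-continuous for each $x\in E$.

\begin{defn}[\cite{RunS}]
The algebra $A$ is \textit{operator Connes-amenable} if, for each normal dual operator $A$-bimodule $E$, each weak*-continuous completely bounded derivation $A\to E$ has the form $a\mapsto a\cdot x-x\cdot a$ with $x\in E$.
\end{defn}

\subsection{Fourier-Stieltjes algebra}

All group representations are unitary and strongly continuous, and $\lambda$ is the left regular representation. The algebra $B(G)$ consists of the functions $\pi_{\xi,\eta}=\lla\pi(\cdot)\xi,\eta\rra$, where $\pi$ is a representation of $G$ and $\xi,\eta\in\mc H_\pi$. Its pointwise product and its identification with $C^*(G)^*$ are given by
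\begin{equation}\label{eqn:basic}
\pi_{\xi,\eta}\,\sigma_{\xi',\eta'}=(\pi\otimes\sigma)_{\xi\otimes\xi',\eta\otimes\eta'}
\qquad\text{and}\qquad
\lla a,\pi_{\xi,\eta}\rra=\lla\pi(a)\xi,\eta\rra .
\end{equation}
These make $B(G)$, and each of its weak*-closed subalgebras, a completely contractive dual Banach algebra (see \cite{Ey,RunS}).

Operator Connes-amenability will be used only through the following observation.

\begin{lemma}\label{lem:two}
Let $G$ and $L$ be locally compact groups, $B$ an operator Connes-amenable weak*-closed subalgebra of $B(G)$, and $\alpha,\beta\colon B\to B(L)$ weak*-continuous completely bounded homomorphisms. Let $E$ be a weak*-closed subspace of $B(L)$ that contains $(\alpha-\beta)(B)$ and is stable under multiplication by $\alpha(B)$ and $\beta(B)$. Then some $x\in E$ is identically $1$ on
$$U=\{s\in L:\alpha(u)(s)\neq\beta(u)(s)\text{ for some }u\in B\}.$$
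\end{lemma}

\begin{proof}
Put $u\cdot x=\alpha(u)x$ and $x\cdot u=x\beta(u)$. Multiplication in $B(L)$ is completely contractive and separately weak*-continuous, so $E$ is a normal dual operator $B$-bimodule, with predual $C^*(L)/E_\perp$. The weak*-continuous completely bounded map $D=\alpha-\beta\colon B\to E$ is a derivation, as $D(uv)=\alpha(u)D(v)+D(u)\beta(v)$. Hence there is $x\in E$ with
$$D(u)=u\cdot x-x\cdot u=D(u)x\qquad(u\in B),$$
and this forces $x=1$ on $U$.
\end{proof}

\section{Property (T) subgroups with finite almost periodic compactifications}\label{sec:LC}

A locally compact group $H$ has \textit{property (T)} if each representation $\sigma$ that weakly contains the trivial representation $\tau$ has a nonzero invariant vector. Weak containment means that $\ker\sigma\subset\ker\tau$ in $C^*(H)$, which is the same as $\sigma$ having almost invariant vectors \cite[Appendix F]{BHV}. The only fact about property (T) that the proof needs is that it passes to closed subgroups of finite index \cite[Theorem 1.7.1]{BHV}.

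We write $H^{\tn{AP}}$ for the almost periodic compactification of $H$. By its universal property, the kernel of $H\to H^{\tn{AP}}$ acts trivially in every finite dimensional representation of $H$.

The case $H=G$ of the next result is \cite[Theorem 3.2]{RSW}.

\begin{theorem}\label{thm:LC}
Let $G$ be a locally compact group. If some non-compact closed subgroup $H$ of $G$ has property (T) and finite almost periodic compactification, then $B(G)$ is not operator Connes-amenable.
\end{theorem}

\begin{proof}
Let $N$ be the kernel of $H\to H^{\tn{AP}}$. It is closed and has finite index in $H$, so it is nontrivial and has property (T). For a representation $\pi$ of $G$, let $P_\pi$ be the orthogonal projection onto the $\pi(N)$-fixed vectors. We will apply Lemma \ref{lem:two} to the identity map and
$$\beta\colon B(G)\to B(G),\qquad \beta(\pi_{\xi,\eta})=\pi_{P_\pi\xi,\eta}.$$

\smallskip
\textit{Step 1: $\beta$ is well defined, weak*-continuous and completely contractive.}
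Let $\sigma_0$ be the direct sum of all cyclic representations of $N$ without nonzero invariant vectors, one from each equivalence class. By property (T), there is $p\in C^*(N)$ with $\sigma_0(p)=0$ and $\tau(p)=1$. The restriction $\pi|_N$ is trivial on $P_\pi\mc H_\pi$ and is a direct sum of such cyclic representations on the orthogonal complement. Thus $\pi|_N(p)=P_\pi$ for every $\pi$.

Convolution of $L^1(G)$ with $L^1(N)\subset M(G)$ satisfies $\pi(f*g)=\pi(f)\,\pi|_N(g)$, so it extends by continuity to a right action of $C^*(N)$ on $C^*(G)$, and
$$\pi(ap)=\pi(a)P_\pi\qquad(a\in C^*(G)).$$
Taking $\pi$ faithful on $C^*(G)$ shows that $a\mapsto ap$ is a complete contraction. By \eqref{eqn:basic}, its adjoint is $\beta$.

\smallskip
\textit{Step 2: $\beta$ is multiplicative.}
By \eqref{eqn:basic} it suffices to show that $P_{\pi\otimes\sigma}=P_\pi\otimes P_\sigma$, that is, that each $N$-fixed vector $T\in\mc H_\pi\otimes\mc H_\sigma$ is fixed by $\pi(N)\otimes1$, and hence also by $1\otimes\sigma(N)$. Regard $T$ as a Hilbert-Schmidt operator $\overline{\mc H_\sigma}\to\mc H_\pi$, so that $\pi(n)T=T\overline{\sigma}(n)$ for $n\in N$. Then $TT^*$ is compact and commutes with $\pi(N)$. Each eigenspace $V$ of $TT^*$ for a nonzero eigenvalue is therefore finite dimensional and $N$-invariant. It lies in the finite dimensional $H$-invariant space $\sum_{hN\in H/N}\pi(h)V$, on which $N$ acts trivially. These eigenspaces span a dense subspace of the closure of the range of $T$, so $\pi(n)T=T$ for all $n\in N$, as required.

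\smallskip
\textit{Step 3: conclusion.}
Since $\beta^2=\beta$, the weak*-closed ideal $E=\ker\beta$ contains the range of $\tn{id}-\beta$. Since $N\neq\{e\}$, there is a unit vector $\xi\in L^2(G)$ with $P_\lambda\xi=0$. For any $s\in G$, the function $u=\lambda_{\xi,\lambda(s)\xi}$ has $u(s)=1$ and $\beta(u)=0$. So if $B(G)$ were operator Connes-amenable, Lemma \ref{lem:two} would apply with $\alpha=\tn{id}$ and $U=L=G$, giving $1_G\in\ker\beta$. But $\beta(1_G)=1_G$.
\end{proof}

Allowing $H\neq G$ gives examples beyond those of \cite{RSW}.

\begin{example}
For $n\geq3$, the group $\tn{SL}(n,\R)$ has property (T) \cite[Section 1.4]{BHV} and no nontrivial finite dimensional unitary representations. Hence $B(G)$ is not operator Connes-amenable when $G=\tn{GL}(n,\R)$, or when $G=\tn{SL}(n,\R)\times L$ for an arbitrary locally compact group $L$. The determinant shows that no open subgroup of $\tn{GL}(n,\R)$ has property (T).
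\end{example}

\begin{example}\label{ex:Lie}
Let $G$ be a Lie group whose Lie algebra has a non-compact simple subalgebra $\mathfrak s$ that is not isomorphic to any $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$. The simply connected group $S$ with Lie algebra $\mathfrak s$ has property (T) \cite[Section 3.5]{BHV}, and $S^{\tn{AP}}$ is trivial because $\mathfrak s$ embeds in no $\mathfrak u(d)$. Both properties pass to the closure $H$ of the image of $S$ in $G$. As $H$ is nontrivial and $H^{\tn{AP}}$ is trivial, $H$ is not compact. So $B(G)$ is not operator Connes-amenable.
\end{example}

\section{Discrete Groups}\label{sec:discrete}

Let $G$ be discrete, and let $\gamma$ be the representation of $G\times G$ on $\ell^2(G)$ given by $\gamma(s,t)\delta_r=\delta_{srt^{-1}}$. The group $G$ has the \textit{factorization property} if $\gamma$ vanishes on the ideal
$$K=\ker\big(C^*(G\times G)\to C^*(G)\otimes_{\min}C^*(G)\big).$$
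Note that $\gamma_{\delta_e,\delta_e}$ is the indicator function $1_\Delta$ of the diagonal $\Delta\subset G\times G$. The following is \cite[Theorem 4.2]{RSW}. Our argument recasts the second proof given there as a case of Lemma \ref{lem:two}.

\begin{theorem}\label{thm:discrete}
Let $G$ be a discrete group. If some weak*-closed subalgebra $B$ of $B(G)$ with $A(G)\subset B$ is operator Connes-amenable, then $G$ has the factorization property.
\end{theorem}

\begin{proof}
Define $\alpha,\beta\colon B\to B(G\times G)$ by $\alpha(u)=u\otimes1$ and $\beta(u)=1\otimes u$. They are weak*-continuous and completely contractive, being restrictions of the adjoints of the $*$-homomorphisms $C^*(G\times G)\to C^*(G)$ induced by the coordinate projections. Let $E$ be the weak*-closure of the space of finite sums $\sum_i v_i\otimes w_i$, with $v_i,w_i\in B(G)$, that vanish on $\Delta$. Then Lemma \ref{lem:two} applies, and $U$ is the complement of $\Delta$ because $A(G)$ separates points. Point evaluations are weak*-continuous, so every element of $E$ vanishes on $\Delta$. The element provided by the lemma is therefore $1\otimes1-1_\Delta$.

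Product functionals annihilate $K$, hence so does $E$, and hence so does $1_\Delta$. For $a\in K$ this gives $\|\gamma(a)\delta_e\|^2=\lla a^*a,1_\Delta\rra=0$. Since $K$ is an ideal and $\delta_e$ is cyclic, $\gamma(K)=0$.
\end{proof}

\section{Closing Remarks}

Runde, Spronk and Wiersma ask whether $B(G)$ can be operator Connes-amenable for a non-amenable connected group \cite[Problem 5.2]{RSW}. By Example \ref{ex:Lie}, a Lie group of this kind could have only $\mathfrak{so}(n,1)$ and $\mathfrak{su}(n,1)$ among the non-compact simple factors of a Levi subalgebra. Theorem \ref{thm:LC} says nothing about their two test cases, $\tn{SL}(2,\R)$ and $\tn{SL}(3,\Z)$, since neither has a subgroup satisfying its hypotheses.

Finiteness of $H^{\tn{AP}}$ was used to pass property (T) to $N$ and to enlarge $V$ to a finite dimensional representation of $H$. We do not know whether it is enough to assume that $N$ is nontrivial.

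\begin{prob}
Suppose $G$ has property (T) and $B(G)$ is operator Connes-amenable. Must the map $G\to G^{\tn{AP}}$ be injective?
\end{prob}

The answer is yes when $G^{\tn{AP}}$ is finite, by Theorem \ref{thm:LC}. It is also yes when $G$ is discrete, by Theorem \ref{thm:discrete} and Kirchberg's theorem that a discrete group with property (T) and the factorization property is residually finite \cite{K}.

\end{document}
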